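# Dynamic Contract Design With Safety Inspections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a principal who contracts with many agents over an infinite horizon and can inspect only a few of them in each period. Every agent privately chooses his effort and whether to follow a costly safety protocol. Fallah and Jordan (2023) treated one period with linear contracts and left the dynamic problem open. We give an additive approximation scheme for it, allowing nonlinear, randomized, history-dependent contracts and noisy inspections. For any fixed error and inspection accuracy, its running time is polynomial in the number of agents, the size of their technologies, and the effective horizon. Incentive constraints and the inspection budget hold exactly. The main step is a decoupling theorem that holds for every monitoring technology. With many agents, single-agent contracts that respect the budget only on average can be run together at a vanishing loss, even with one inspector and at any discount factor. We also show that, when parameters may vary over time, no fully polynomial scheme exists unless P = PSPACE. Finally, we give an example in which one-period contracts earn nothing, while the number of agents an inspector can profitably oversee grows linearly with the horizon.

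## 1 Introduction

A regulator of drug makers, data platforms, or AI developers deals with the same firms for years, and it can inspect only a few at a time. Repetition makes an inspection more powerful, because a firm that fails can lose its future business. It also makes the regulator's problem harder. What she promises a firm today determines how closely she must watch it tomorrow, and hence how much attention is left for the others.

Fallah and Jordan (2023) introduced a model in which payments and a shared budget of random inspections keep agents safe. They computed near-optimal linear contracts for a single period. They then asked how a principal who meets the agents repeatedly should decide how often to inspect each one.

The standard tool for such a problem is dynamic programming over the utilities promised to the agents. With $m$ agents, the state has $m$ dimensions. If an agent does not see the others' histories, even this recursion is unavailable, since he must form beliefs about how busy the inspectors are.

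Our main result (Theorem 2) is an approximation scheme for any number of agents and inspectors. Normalize the total scale of rewards and costs to one, and let $\delta$ be the discount factor. For any fixed $\epsilon$ and inspection accuracy, the algorithm finds a contract within $\epsilon$ of the optimum, in time polynomial in the input size and $1/(1-\delta)$. The benchmark includes contracts that correlate the agents' treatment and conceal their histories from one another.

The scheme rests on a decoupling theorem (Theorem 1). We design a separate contract for each agent, requiring only that the *expected* number of inspections fit the budget. When the realized demand is too high, the principal suspends a few agents for one period. She simulates the outcomes they would have produced and updates their promises accordingly. A shortage of inspectors therefore never disturbs the evolution of any agent's contract. A small reserve offsets the effort cost that a suspended agent saves, which keeps incentives exact. For $m$ agents of equal size the loss is at most $6m^{-1/4}$, whatever the budget, the discount factor, and the monitoring technology.

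We next show that the scheme cannot be made fully polynomial. If parameters may vary over time, estimating the optimum to inverse-polynomial accuracy is PSPACE-hard, even with one inspector and perfect inspections (Theorem 3).

Two features of our model go beyond that of Fallah and Jordan and are used in the proofs. The principal may suspend an agent, and payments are restricted only by limited liability. In particular, our contracts may pay large bonuses with small probability.

### 1.1 Related Work

Static contracts with inspections are studied by Fallah and Jordan (2023), Ezra et al. (2024), and Saig et al. (2026). The use of rare audits with large rewards goes back to Border and Sobel (1987). The use of a bond in place of frequent monitoring goes back to Becker and Stigler (1974).

Dynamic inspection of one agent is studied by Harrington (1988), Chen et al. (2020), Varas et al. (2020), and Ball and Knoepfle (2023). The closest multi-agent work is by Solan and Zhao (2021), who characterize optimal inspection of two agents by one inspector under a fixed fine. Solan and Zhao (2023) show that the gain from concealing inspection histories disappears with a continuum of agents. Theorem 1 gives a finite-population bound of this kind in our model. Biais et al. (2024) solve a dynamic contracting problem with a continuum of agents by mean-field methods.

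Our single-agent formulation uses promised utilities (Spear and Srivastava, 1987) and linear programs over lotteries (Phelan and Townsend, 1991). Gan et al. (2023) and Bollini et al. (2024) give efficient algorithms for one agent, and Lemma 2 is a variant of this approach. The program in Lemma 7 follows those for multistage mediation (Myerson, 1986) and randomized multi-agent contracts (Cacciamani et al., 2024). We know of no earlier approximation scheme for dynamic moral hazard with an unbounded number of agents who share a monitoring resource.

Relaxing a budget to hold in expectation is classical for restless bandits (Whittle, 1988; Adelman and Mersereau, 2008). Guarantees there typically take a budget proportional to the number of arms, with a fixed horizon or a mixing condition (see Zhang et al., 2025). Hong et al. (2023) steer real arms toward simulated ones. Our simulation is related, but a promise is a state that the principal can set directly. Treating small capacities exactly and large ones in expectation also underlies the scheme of Anari et al. (2019) for online selection.

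## 2 The Model

There are $m$ agents, $B\ge1$ inspectors, and periods $t=0,1,\dots$. Period $t$ has weight $\omega_t=(1-\delta)\delta^t$, where $\delta\in(0,1)$.

In each period an agent has a finite set of actions, some of which are *safe*. Action $a$ costs him $c(a)\ge0$, and a safe action gives the principal expected reward $R(a)\ge0$. Let $x\in\{0,1\}$ indicate an inspection, which costs the principal $\kappa_I\ge0$. She observes only an outcome $y$, drawn from a distribution $f(\cdot\mid a,x)$ on a finite set, independently across agents and periods. We call $(x,y)$ *impossible* under $a$ if $f(y\mid a,x)=0$.

These data may depend on the agent and the period, and we usually suppress both indices. The input $\mathcal I$ lists them as rational numbers for finitely many periods, with the last entry repeated forever.

The *size* $\sigma_\ell>0$ of agent $\ell$ is the largest reward or cost of any of his safe actions. We normalize $\sum_\ell\sigma_\ell=1$ and write $\|\sigma\|=(\sum_\ell\sigma_\ell^2)^{1/2}$.

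Our main case is that of **safety inspections with accuracy $\Delta>0$**:

- An action is a pair $(e,s)$ of an effort level and a safety bit. It costs $c_e+s\kappa_S$, with $c_e,\kappa_S\ge0$, and it is safe if $s=1$.
- A safe action generates an observed reward $r\ge0$ from a distribution $f_e$. An unsafe action generates $r=-\infty$ with probability $\alpha\ge0$, and otherwise draws $r$ from $f_e$.
- An inspection adds a pass or fail verdict, independent of $r$. Safe actions fail with a common probability $\phi$, and unsafe actions fail with probability at least $\phi+\Delta$.

The technology of Fallah and Jordan is the case $\phi=0$, $\Delta=1$.

### 2.1 Incentive-Compatible Contracts

A *contract* is a randomized, history-dependent rule to which the principal commits. Each period runs as follows.

1. The principal privately sends each agent a message containing an *instruction*. This is either a safe action or suspension, written $\bot$. She secretly selects at most $B$ unsuspended agents for inspection.
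2. Each agent acts, or quits for good with continuation utility zero.
3. Outcomes are drawn and nonnegative payments are made. Each agent learns his own $x$, $y$, and payment.

A suspended agent has the single action $\bot$, with zero cost, zero reward, and one dummy outcome. We measure payments in present value. An agent's utility is thus his expected total payment minus $\mathbb E\sum_t\omega_tc(a_t)$.

A contract is *incentive compatible* (IC) if obeying all instructions is a Nash equilibrium. Since agents may quit, this includes individual rationality.

### 2.2 The Principal's Problem

Under an IC contract the principal's utility is $\mathcal U_p=\sum_\ell\mathcal U_p^\ell$, where

$$\mathcal U_p^\ell=\mathbb E\Big[\sum_{t\ge0}\omega_t\big(R(a^\ell_t)-\kappa_Ix^\ell_t\big)-\text{payments to }\ell\Big].$$

Let $\mathrm{OPT}\in[0,1]$ be the supremum of $\mathcal U_p$ over IC contracts. Computing a contract means producing a program that samples each period's decisions within the stated time bound.

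Throughout, we fix $\epsilon\in(0,1)$ and put $T=\lceil\ln(1/\epsilon)/(1-\delta)\rceil$, so that $\delta^T\le\epsilon$.

## 3 The Single-Agent Setting

We first describe a contract as it appears to one agent, whose size we denote by $\sigma$ in this section. Omitted proofs are in the appendix.

**Definition 1.** A *plan* is a Markov process on states $h_0,\dots,h_T$, each with a *balance* $z(h)\ge0$. In state $h$ at time $t<T$, it draws an instruction and an inspection indicator $(a,x)\sim p(\cdot\mid h)$. It then draws $y\sim f(\cdot\mid a,x)$ and a next state $h'$ whose law depends on $(h,a,x,y)$.

The plan also has weights $w(h,a,x,y)\ge0$ that vanish on impossible outcomes. Write

$$V(h,a;a')=\sum_{x,y}f(y\mid a',x)\,w(h,a,x,y)-\omega_tc(a').$$

We require, for all possible outcomes and all available actions $a'$,

$$w(h,a,x,y)\ \ge\ p(x\mid h,a)\,\mathbb E[z(h')\mid h,a,x,y],\tag{1}$$

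$$V(h,a;a)\ \ge\ \max\{0,V(h,a;a')\},\tag{2}$$

$$\mathbb E[V(h,a;a)\mid h]\ \le\ z(h).\tag{3}$$

The *value* of the plan is

$$\mathbb E\sum_{t<T}\omega_t\big(R(a_t)-c(a_t)-\kappa_Ix_t\big)-\mathbb E z(h_0).$$

Its *load* at time $t$ is $\Pr(x_t=1)$. It is *$\theta$-capped* if $p(1\mid h,a)\le\theta$ for all $h$ and $a$.

The balance is the utility promised to the agent. A weight is the sum of cash and next balance, multiplied by the probability of $x$. We allow $w>0$ when that probability is zero, as the limit of a large and rare bonus.

Conditions (1) and (3) give

$$\mathbb E[z(h')\mid h]\le z(h)+\omega_t\sigma.\tag{4}$$

To *stop* a plan is to replace a state, as it is entered, by one with zero balance and permanent suspension. Stopping preserves (1)–(3) and does not raise any load. It lowers the value by at most $\sigma$ times the probability of stopping, because the surplus of period $t$ is at most $\omega_t\sigma$.

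**Lemma 1.** *Every IC contract induces, for each agent $\ell$, a plan of value at least $\mathcal U_p^\ell-\epsilon\sigma_\ell$. The loads of these plans sum to at most $B$ in every period.*

**Lemma 2.** *For every rational $\theta>0$ there is a linear program with $\mathrm{poly}(|\mathcal I|,T,1/\epsilon)$ variables and constraints such that:*

1. *Each feasible point describes a $\theta$-capped plan whose state consists of the time and the balance. Its value and loads are linear in the point.*
2. *For every $\theta$-capped plan, some feasible point has no larger loads and a value lower by at most $3\epsilon\sigma$.*

The next lemma says that a patient agent never needs frequent safety inspections. It is the only step in our algorithm that uses their special form.

**Lemma 3.** *Consider safety inspections with accuracy $\Delta$, and suppose $\nu:=(1-\delta)/(\theta\Delta^2)\le1$. Every plan can be replaced by a $\theta$-capped plan with no larger loads and a value lower by at most $3\nu^{1/3}\sigma$.*

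*Proof sketch.* We add a small deposit to the balance. When the plan asks for an inspection probability above $\theta$, we use $\theta$ instead and advance the old plan with a simulated verdict. The real verdict moves the deposit. This movement has mean zero under a safe action, and it cancels the saved cost under an unsafe one. Its total variance is $O(\nu\sigma^2)$, so the deposit rarely runs out. $\square$

## 4 The Multi-Agent Setting

A *joint plan* consists of one plan per agent and a rule for running them together with at most $B$ inspections per period. The principal knows each agent's state at the start of each period. Under obedience, each agent's sequence of states, instructions, inspections, and outcomes must have the law given by his plan. The value of a joint plan is the sum of the values of its plans.

**Lemma 4.** *A joint plan of value $v$ can be turned into an IC contract with $\mathcal U_p\ge v-\epsilon$. The contract tells each agent his state in every period.*

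### 4.1 Decoupling the Agents

Let $\mathrm{LP}_\theta$ be the program that chooses a plan from Lemma 2 for each agent. It maximizes total value subject to a total load of at most $B$ in each period. By duality, there is one inspection price per period at which each selected plan is optimal on its own. The next theorem shows that these prices are nearly all the coordination that is needed.

**Theorem 1.** *In time $\mathrm{poly}(|\mathcal I|,1/(1-\delta),1/\epsilon)$ one can compute an IC contract with $\mathcal U_p\ge\mathrm{OPT}-\epsilon-\mathcal E$, where:*

1. *$\mathcal E=\min\{6\|\sigma\|^{1/2},\,3B^{-1/4}\}$ for arbitrary technologies;*
2. *$\mathcal E=6N^{-1/7}$, with $N=B\Delta^2/(1-\delta)$, for safety inspections.*

*The contract publishes the whole record after each period, and obedience is optimal for each agent whatever strategies the others use.*

We use dependent rounding (Srinivasan, 2001). Given numbers in $[0,1]$ with an integer sum, it samples in polynomial time a zero-one vector with those marginals, the same sum, and nonpositive pairwise covariances. If the sum is not an integer, we round it up by adding a dummy coordinate.

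---

**Algorithm 1: Running a solution of $\mathrm{LP}_\theta$ within the budget**

Draw the *nominal balances* $z^\ell_0$ independently from the plans. Give agent $\ell$ a *reserve* $b_\ell=\rho\sigma_\ell$, where $\rho>0$ is a parameter. In each period $t<T$:

1. Let $\beta_\ell$ be the inspection probability of plan $\ell$ at $z^\ell_t$.
2. Choose $q\in[0,1]^m$ to minimize $\sum_\ell\sigma_\ell q_\ell$ subject to $\sum_\ell(1-q_\ell)\beta_\ell\le B$. Call the minimum $C_t$.
3. Draw $(I_\ell)_\ell$ with marginals $(1-q_\ell)\beta_\ell$ by dependent rounding.
4. Independently for each $\ell$, draw $(S_\ell,a_\ell,x_\ell)$ from $\mathrm{Bernoulli}(q_\ell)\otimes p(\cdot\mid z^\ell_t)$, conditioned on $(1-S_\ell)x_\ell=I_\ell$.
5. If $S_\ell=0$ and agent $\ell$ is not retired, carry out $(a_\ell,x_\ell)$. Otherwise suspend him and simulate an outcome from $f(\cdot\mid a_\ell,x_\ell)$.
6. Draw $z^\ell_{t+1}$ from the plan, using the real or simulated outcome. If $S_\ell=1$, subtract $\omega_t\sigma_\ell$ from $b_\ell$. Retire the agent if $b_\ell<0$.

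---

We say that agent $\ell$ is *skipped* when $S_\ell=1$. The algorithm makes at most $B$ inspections per period. Given the entire past, each nominal balance moves exactly as its plan prescribes. The balances are dependent, but the next lemma shows that this dependence does not build up over time.

**Lemma 5.** *For every $t$ and all real functions $\psi_\ell$,*

$$\operatorname{Var}\Big(\sum_\ell\psi_\ell(z^\ell_t)\Big)\le2\sum_\ell\operatorname{Var}\psi_\ell(z^\ell_t).$$

With one inspector, the total demand $\sum_\ell\beta_\ell$ need not concentrate. Its large fluctuations, however, come from a few agents with high demand, and those agents are cheap to skip.

**Lemma 6.** *For every $t$, we have $\mathbb E C_t\le D:=\min\{4\|\sigma\|,\sqrt{\theta/B}\}$.*

**Proposition 1.** *There is a polynomial-time construction of a joint plan whose value is at least the optimum of $\mathrm{LP}_\theta$ minus $3\sqrt D$.*

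*Proof.* If $D>1$, suspend everyone. Otherwise run Algorithm 1 with $\rho=\sqrt D$.

Fix an agent and drop his index. We define a new plan whose state is the whole record of the algorithm. Its balance is $z+b$ before retirement and zero afterward.

Suppose the agent is instructed to take $a\ne\bot$. Since $S$ is independent of the nominal pair $(a,x)$, the conditional law of $x$ is still $p(x\mid z,a)$. On possible outcomes, use the weights

$$w(z,a,x,y)+p(x\mid z,a)\,b.$$

Condition (1) holds. Obedience gains exactly $b$ and a deviation gains at most $b$, so (2) holds too. For the instruction $\bot$, take the expected next balance as the weight.

To check (3), condition on $S$. If $S=0$, the old plan bounds the agent's expected continuation utility by $z+b$. If $S=1$, he bears no cost. Either he retires, or by (4) his expected next balance is at most

$$(z+\omega_t\sigma)+(b-\omega_t\sigma)=z+b.$$

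We therefore have a joint plan.

Value is lost in three ways. The initial reserves cost $\rho$. Skipped periods cost at most

$$\sum_t\omega_t\,\mathbb E\sum_\ell\sigma_\ell S_{\ell,t}=\sum_t\omega_t\,\mathbb EC_t\le D.$$

Finally, agent $\ell$ retires only if $\sum_t\omega_tS_{\ell,t}>\rho$. By Markov's inequality, retirements cost at most $D/\rho$. The total is $2\sqrt D+D\le3\sqrt D$. $\square$

*Proof of Theorem 1.* For part 1, take $\theta=1$. By Lemmas 1 and 2, the optimum of $\mathrm{LP}_1$ is at least $\mathrm{OPT}-4\epsilon$. Apply Proposition 1 and Lemma 4.

For part 2, we may assume $N\ge1$. Take $\theta=BN^{-4/7}$, so that $\nu=N^{-3/7}$. Lemma 3 costs a further $3N^{-1/7}$. Also $D\le N^{-2/7}$, so Proposition 1 costs at most $3N^{-1/7}$. In both parts, we replace $\theta$ and $\rho$ by nearby rationals and rescale $\epsilon$.

For the last claim, recall that the state in Proposition 1 is the whole record. An agent's next balance depends only on that record and on his own draws and outcome. Hence (1)–(3) hold at every record, however the others act. The backward induction in the proof of Lemma 4 then applies against any strategies of the others. $\square$

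### 4.2 An Approximation Scheme

Theorem 1 leaves the case in which $N$ is small. Then only a bounded number of inspections take place before time $T$. We solve for the largest agents jointly and show that the rest can do without inspectors.

**Lemma 7.** *For a set $J$ of $k$ agents, one can compute in time $|\mathcal I|^{O(kT)}$ a joint plan for $J$ whose value is at least $\sum_{\ell\in J}(\mathcal U_p^\ell-\epsilon\sigma_\ell)$ for every IC contract.*

**Theorem 2.** *For safety inspections with accuracy $\Delta$, one can compute an IC contract with $\mathcal U_p\ge\mathrm{OPT}-\epsilon$, and an estimate of $\mathrm{OPT}$ within $\epsilon$, in time*

$$\mathrm{poly}\big(|\mathcal I|,\tfrac1{1-\delta},\tfrac1\epsilon\big)+|\mathcal I|^{\mathrm{poly}(1/\epsilon,\,1/\Delta)}.$$

*For arbitrary technologies, the same can be done in time $|\mathcal I|^{\mathrm{poly}(1/\epsilon,\,1/(1-\delta))}$.*

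*Proof.* It suffices to achieve error $O(\epsilon)$. If $N\ge\epsilon^{-7}$, we use Theorem 1. Otherwise $B/(1-\delta)<\epsilon^{-7}\Delta^{-2}$, so $BT\le\mathrm{poly}(1/\epsilon,1/\Delta)$.

Let $J$ contain the $k=\lceil BT/\epsilon\rceil$ largest agents, or all agents if $m\le k$. Every other agent has $\sigma_\ell\le\epsilon/(BT)$. Apply Lemma 7 to $J$, and solve $\mathrm{LP}_1$ for the other agents, giving each group the full budget. By Lemmas 1, 2, and 7, the two values have a sum $v\ge\mathrm{OPT}-4\epsilon$.

We now remove all inspections outside $J$. When such an agent's plan draws $(a,1)$, we instruct $a$, do not inspect, and stop the plan after this period. We leave all weights unchanged.

Conditions (2) and (3) are unaffected. In (1), the right side becomes zero for $x=1$. It is unchanged for $x=0$, since the added probability leads to a zero balance. The total loss is at most

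$$\sum_{\ell\notin J}\sigma_\ell\sum_{t<T}\Pr(x^\ell_t=1)\le\frac{\epsilon}{BT}\cdot BT=\epsilon.$$

These plans have zero load, so they can run independently alongside the joint plan for $J$. Lemma 4 gives an IC contract with $\mathcal U_p\ge v-2\epsilon$. In both cases, the computed program value is within $O(\epsilon)$ of $\mathrm{OPT}$.

For arbitrary technologies, use part 1 of Theorem 1 if $B\ge\epsilon^{-4}$, and the construction above otherwise. $\square$

### 4.3 Hardness

**Theorem 3.** *Suppose parameters may vary over time. Unless P = PSPACE, no algorithm estimates $\mathrm{OPT}$ within $\epsilon$ in time $\mathrm{poly}(|\mathcal I|,1/(1-\delta),1/\epsilon)$. This holds for safety inspections with $B=\Delta=1$ and $\alpha=\kappa_I=0$.*

*Proof.* We reduce from online stochastic bipartite matching. There are $k$ bins and $n$ balls $j=0,\dots,n-1$, considered in order. Ball $j$ arrives independently with probability $p_j$. On arrival it may be matched irrevocably to a free bin $i$, for a gain $g_{ij}\ge0$. Let $M$ be the largest expected gain of an online policy.

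Papadimitriou et al. (2021, Theorem 1.1) prove that approximating $M$ within some absolute constant factor is PSPACE-hard. This holds even when the gains and the numbers $1/p_j$ are polynomially bounded. Scale the largest gain to one. Then $M\ge\min_jp_j$, so estimating $M$ to a suitable inverse-polynomial additive error is PSPACE-hard.

*The instance.* We create one agent for each bin and each ball. We state rewards and costs in present value, before normalization. A *task* has a single free effort level, a deterministic reward, and safety cost 1. Outside tasks, the safety cost is zero.

- Bin $i$ has a task with reward $g_{ij}$ in each period $2j+1$.
- Ball $j$ chooses an effort in period $2j$. Low effort is free and yields 0. High effort costs $p_j$ and yields 1, a *success*, with probability $p_j$, and 0 otherwise. In period $2j+1$ he has a task with reward 1.
- Every agent chooses an effort in period $2n$. Low effort is free and yields 4 or 0 with equal probability. High effort costs 1 and yields 4.

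All other rewards and costs are zero. We claim that

$$\mathrm{OPT}=2k+3n+M.\tag{5}$$

Take $\delta=1-1/(2n+1)$, so that $\omega_t=\Omega(1/n)$ for $t\le2n$. Dividing the data by $\omega_t$ and normalizing the sizes rescales $\mathrm{OPT}$ by a known polynomially bounded factor. Thus (5) proves the theorem.

*Lower bound.* Instruct every ball to exert high effort, and treat a success as an arrival. If ball $j$ fails, assign him his task and inspect him. If he succeeds, assign the task of period $2j+1$ to the bin chosen by an optimal online policy, if any, and inspect that bin. Dismiss any agent who fails an inspection.

In period $2n$, all balls and matched bins exert high effort and are paid 2 when the reward is 4. The other bins exert low effort. There are no other payments.

The last period is worth 1 to a paid agent under either effort. This exactly covers his task, and it makes each ball indifferent in period $2j$. So the contract is IC. The principal earns 3 from each ball, and 2 plus the matched gain from each bin.

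*Upper bound.* Fix an IC contract. For an agent, let $F$ be the event that he is inspected during a task or, if he is a ball, that he succeeds. Let $H$ be the event that he is told to exert high effort in period $2n$. We first show that his utility is at least $\Pr(H\setminus F)$.

At a history in $H$, let $P$ be his expected remaining payment after a reward of 4. Incentive compatibility gives $P-1\ge P/2$, so low effort earns at least $P/2\ge1$. Now consider the strategy that always exerts low effort, skips safety exactly in tasks, and quits after an impossible outcome. It costs nothing. It reaches every history in $H\setminus F$ with at least the probability that obedience does. The bound follows.

The principal's utility is surplus minus the agent's utility. The surplus of period $2n$ is at most $2+\mathbf 1_H$. A ball creates zero expected surplus before then, so he contributes at most $2+\Pr(F)$.

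For bin $i$, each task has surplus $g_{ij}-1\le0$. Let $j(i)$ index his first inspected task. Keeping only that task, we find that he contributes at most

$$\mathbb E[(g_{i,j(i)}-1)\mathbf 1_F]+2+\Pr(F)=2+\mathbb E[g_{i,j(i)}\mathbf 1_F].$$

An online policy can simulate the contract, using the arrival of ball $j$ to decide whether high effort succeeds. Let it match $i$ to $j(i)$ whenever that ball succeeds. This is a matching because $B=1$.

If ball $j(i)$ does not succeed, then his event $F$ fails, since the only inspector is at bin $i$. This loss of 1 offsets the gain $g_{i,j(i)}\le1$. Summing over agents gives $\mathcal U_p\le2k+3n+M$. $\square$

### 4.4 An Illustrative Example

The next example shows that dynamics can account for all of the principal's utility. It also shows that the budget matters even with unrestricted payments.

Take identical agents with one free effort level, a deterministic reward of 1, $\kappa_S=1/2$, and $\alpha=\kappa_I=0$. Safe actions always pass, and unsafe actions fail with probability $1/2$. We drop the normalization of sizes.

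In a one-period contract, safety requires an expected payment of at least 1 on passed inspections. The principal thus earns nothing, however many inspectors she has.

**Proposition 2.** *In this example, if $\delta\ge3/4$, then*

$$\frac14\min\Big\{m,\Big\lfloor\frac{B}{4(1-\delta)}\Big\rfloor\Big\}\le\mathrm{OPT}\le\frac12\min\Big\{m,\frac{B}{1-\delta}\Big\}.$$

The principal's effective capacity is therefore $B/(1-\delta)$, the quantity that also governs part 2 of Theorem 1.

## 5 Conclusion

We have given an approximation scheme for dynamic contracts with safety inspections and any number of agents. When no agent is large, or when inspections are plentiful over the horizon, near-optimal contracts have a simple form. The principal sets one inspection price per period. She inspects each agent with a probability determined by the date and his own balance, and she resolves shortages by suspension and simulation.

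Three questions remain open. We do not know the best exponents in Theorem 1. We do not know whether hardness persists for stationary parameters. Finally, our analysis does not cover an upper bound on payments.

## A Deferred Proofs

### A.1 Proof of Lemma 1

Let the state $h$ be the agent's own history at the start of a period. Let $z(h)$ be his expected utility from then on under obedience. On possible outcomes, set

$$w(h,a,x,y)=p(x\mid h,a)\,\mathbb E[\text{payment}+z(h')\mid h,a,x,y].$$

Payments are nonnegative, so (1) holds, and (3) holds with equality. The option to quit gives $z\ge0$ and $V(h,a;a)\ge0$.

When told $a$ at $h$, the agent can take $a'$, quit if the outcome is impossible under $a$, and otherwise continue as if he had obeyed. His action affects the future only through its outcome, so this earns at least $V(h,a;a')$. Thus (2) holds almost surely, and we discard the exceptional states.

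Finally, $\mathcal U_p^\ell$ equals the expected total surplus minus $z(h_0)$. The surplus from period $T$ onward is at most $\delta^T\sigma_\ell\le\epsilon\sigma_\ell$. The bound on loads is the expectation of the budget constraint. $\square$

### A.2 Proof of Lemma 2

Let $\gamma=\epsilon\sigma/(T+1)$, and let $G$ be the set of multiples of $\gamma$ in $[0,\sigma/\epsilon+\epsilon\sigma]$. Then $|G|=O(T/\epsilon^2)$.

For $t<T$, balances $z,z'\in G$, and possible outcomes, introduce nonnegative variables

$$P_t(z,a,x),\qquad K_t(z,a,x,y,z'),\qquad Q_t(z,a,x,y).$$

Omitted arguments of $P$ are summed over. We impose $\sum_zP_0(z)=1$, the cap $P_t(z,a,1)\le\theta P_t(z,a)$, and

$$\sum_{z'}K_t(z,a,x,y,z')=P_t(z,a,x),\qquad\sum_{z'}z'K_t(z,a,x,y,z')\le Q_t(z,a,x,y),$$

$$P_{t+1}(z')=\sum_{z,a,x,y}f(y\mid a,x)K_t(z,a,x,y,z')\qquad(t<T-1).$$

With

$$L_t(z,a;a')=\sum_{x,y}f(y\mid a',x)Q_t(z,a,x,y)-\omega_tc(a')P_t(z,a),$$

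we also impose

$$L_t(z,a;a)\ge\max\{0,L_t(z,a;a')\},\qquad\sum_aL_t(z,a;a)\le zP_t(z).\tag{6}$$

A feasible point gives a plan with

$$p(a,x\mid z)=\frac{P_t(z,a,x)}{P_t(z)},\qquad w=\frac{Q_t}{P_t(z,a)},$$

and transition probabilities $K_t/P_t(z,a,x)$. Instructions of probability zero have $L_t(z,a;a)\ge0$, so discarding them preserves (3). The value and loads are linear in $P$. This proves part 1.

For part 2, take a $\theta$-capped plan. If its value is negative, replace it by permanent suspension. We may thus assume $\mathbb Ez(h_0)\le\sigma$.

By (4), $z(h_t)+\delta^t\sigma$ is a nonnegative supermartingale with mean at most $2\sigma$. Hence the balance ever exceeds $\sigma/\epsilon$ with probability at most $2\epsilon$. Stop the plan when it does, at a cost of at most $2\epsilon\sigma$.

Next, replace each balance $z$ at time $t$ by $\gamma\lceil z/\gamma\rceil+(T-t)\gamma$, which lies in $G$. Add $p(x\mid h,a)(T-t)\gamma$ to each weight on a possible outcome.

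The next balance rises by at most $(T-t)\gamma$, so (1) holds. Obedience gains exactly $(T-t)\gamma$ and deviations gain no more, so (2) and (3) hold. The initial balance rises by at most $\epsilon\sigma$.

Finally, merge states with equal balances by setting

$$P_t=\Pr(z,a,x),\qquad K_t=\frac{\Pr(z,a,x,y,z')}{f(y\mid a,x)},\qquad Q_t=\mathbb E\big[w(h_t,a,x,y)\mathbf 1\{z(h_t)=z,\ a_t=a\}\big].$$

Averaging (1)–(3) shows that this point is feasible. Merging changes neither the value nor the loads. $\square$

### A.3 Proof of Lemma 3

The new state is $(h,d)$, with balance $z(h)+d$. The deposit $d$ starts at $(\nu+\nu^{1/3})\sigma$, and we stop the plan if it falls below $\nu\sigma$. Instructions are drawn as before.

If $p(1\mid h,a)\le\theta$, we follow the old plan and keep $d$ fixed. We add $p(x\mid h,a)d$ to the weights on possible outcomes. Conditions (1) and (2) are preserved, and obedience gains exactly $d$.

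Otherwise, we inspect with probability $\theta$. We draw $h'$ using the real reward $r$, together with an inspection indicator and verdict simulated from the old plan under obedience. The state $h$ therefore keeps its original law. Define

$$\bar w(r)=w(h,a,0,r)+\phi\,w(h,a,1,(r,\text{fail}))+(1-\phi)\,w(h,a,1,(r,\text{pass})).$$

By (1), $\bar w(r)\ge\mathbb E[z(h')\mid h,a,r]$ for every possible $r$. For each effort $e'$,

$$V(h,a;(e',1))=\sum_rf_{e'}(r)\bar w(r)-\omega_t(c_{e'}+\kappa_S).$$

The real inspection changes the deposit by

$$\xi=-\frac{\omega_t\kappa_S}{\theta\Delta}\,x\,\big(\mathbf 1\{\text{fail}\}-\phi\big).$$

We have $|\xi|\le\nu\sigma\le d$. Also $\mathbb E\xi=0$ under every safe action, and $\mathbb E\xi\le-\omega_t\kappa_S$ under every unsafe one.

On possible outcomes, let the new weight be $\bar w(r)+d+\xi$ times the new probability of $x$. This satisfies (1), and obedience earns $V(h,a;a)+d$.

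Since $\bar w\ge0$, $\bar w(-\infty)=0$, and $d+\xi\ge0$, any action $(e',s)$ earns at most

$$\sum_rf_{e'}(r)\bar w(r)+d-(1-s)\omega_t\kappa_S-\omega_t(c_{e'}+s\kappa_S)=V(h,a;(e',1))+d.$$

Thus (2) and (3) hold. Loads and inspection costs do not increase.

Under obedience, the deposit is a martingale with total variance at most

$$\sum_t\frac{\omega_t^2\sigma^2}{4\theta\Delta^2}\le\frac{\nu\sigma^2}{4}.$$

By Doob's maximal inequality, it falls by $\nu^{1/3}\sigma$ with probability at most $\nu^{1/3}/4$. The total loss is at most $(\nu+\nu^{1/3}+\nu^{1/3}/4)\sigma\le3\nu^{1/3}\sigma$. $\square$

### A.4 Proof of Lemma 4

Run the joint plan. In each period, independently and secretly, declare the period *final* with probability $\eta$. A final period keeps the instructions but changes the inspections. The principal picks uniformly among the $m$ agents and "nobody", and inspects the chosen agent if he is unsuspended. After that period, everyone is suspended forever.

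Let $\pi_x$ be an agent's probability of indicator $x$ in a final period. Then $\pi_1=1/(m+1)$ if he is unsuspended, and $\pi_0=1$ if he is suspended.

An agent with an impossible outcome is dismissed without further pay. For dismissed agents and those who quit, the principal continues the joint plan with simulated outcomes. Every other agent receives the following payments:

- in every period, the slack $z(h)-\mathbb E[V(h,a;a)\mid h]$;
- in a final period, the additional amount
$$\frac{w(h,a,x,y)-(1-\eta)\,p(x\mid h,a)\,\mathbb E[z(h')\mid h,a,x,y]}{\eta\,\pi_x};$$
- if no final period occurs, the terminal balance $z(h_T)$.

These payments are nonnegative by (1) and (3).

Consider a record with no impossible outcome. An agent's deviations multiply its probability by $\prod_tf(y_t\mid a'_t,x_t)/f(y_t\mid a_t,x_t)$. This factor depends only on what he has seen and done. Hence the conditional laws of his instructions, inspections, and next states are those of his plan, whatever actions he took.

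Suppose each next state is worth $z(h')$ to him. Adding the final and nonfinal cases shows that action $a'$ earns at most $V(h,a;a')$ plus the slack, with equality for $a'=a$. By (2) and backward induction, obedience is optimal and is worth exactly $z(h)$.

The principal therefore earns the surplus minus the expected initial balances. A final period occurs with probability at most $\eta T$. It reduces surplus by at most $1+\max\kappa_I$. Taking $\eta=\epsilon/(T(1+\max\kappa_I))$ completes the proof. $\square$

### A.5 Proof of Lemma 5

Let $\Gamma$ be the covariance matrix of a vector produced by dependent rounding, including the dummy coordinate. Its rows sum to zero and its off-diagonal entries are nonpositive. For every vector $u$,

$$u^\top\Gamma u=\sum_{i<j}|\Gamma_{ij}|(u_i-u_j)^2\le2\sum_i\Gamma_{ii}u_i^2.\tag{7}$$

Let $\mathcal F_s$ be the record at the start of period $s\le t$, and put $M^\ell_s=\mathbb E[\psi_\ell(z^\ell_t)\mid\mathcal F_s]$. Each nominal balance follows its plan given $\mathcal F_s$, so $M^\ell_s$ is a function of $z^\ell_s$ alone.

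Fix $s<t$, condition on $\mathcal F_s$, and let $Y_\ell=M^\ell_{s+1}-M^\ell_s$. Given the vector $I$ of period $s$, the $Y_\ell$ are independent, and the law of $Y_\ell$ depends only on $I_\ell$. In particular, $\mathbb E[Y_\ell\mid I]$ is affine in $I_\ell$. The law of total variance and (7) give

$$\operatorname{Var}\Big(\sum_\ell Y_\ell\Big)\le\sum_\ell\mathbb E\operatorname{Var}(Y_\ell\mid I)+2\sum_\ell\operatorname{Var}\mathbb E[Y_\ell\mid I]\le2\sum_\ell\operatorname{Var}Y_\ell.$$

The variables $M^\ell_0$ are independent, and martingale increments are orthogonal. Taking expectations and summing over $s$ proves the lemma. $\square$

### A.6 Proof of Lemma 6

Fix $t$. The budget constraint of $\mathrm{LP}_\theta$ gives $\sum_\ell\mathbb E\beta_\ell\le B$.

*The first bound.* Fix $u\in(0,1)$. Set $q_\ell=1$ when $\beta_\ell/\sigma_\ell>\tau$, set $q_\ell=0$ when $\beta_\ell/\sigma_\ell<\tau$, and set $q_\ell=\lambda$ at equality. Choose the constants $\tau\ge0$ and $\lambda\in[0,1]$ so that $W=\sum_\ell\sigma_\ell q_\ell$ has mean $u$.

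Let $Y=\sum_\ell(1-q_\ell)\beta_\ell$. Since $q_\ell\beta_\ell\ge\tau\sigma_\ell q_\ell$, we have $\mathbb EY\le B-\tau u$.

The $\ell$-th summands of $W$ and $Y$ are functions of $z^\ell_t$. They lie in $[0,\sigma_\ell]$ and $[0,\tau\sigma_\ell]$, respectively. By Lemma 5,

$$\operatorname{Var}W\le\|\sigma\|^2/2,\qquad\operatorname{Var}Y\le\tau^2\|\sigma\|^2/2.$$

Chebyshev's inequality bounds each of $\Pr(W>2u)$ and $\Pr(Y>B)$ by $\|\sigma\|^2/(2u^2)$. If $\tau=0$, the second bound holds because $Y=0$.

Outside these two events, $q$ is feasible and costs at most $2u$. Hence

$$\Pr(C_t>2u)\le\|\sigma\|^2/u^2.$$

This also holds for $u\ge1$, since $C_t\le1$. Therefore

$$\mathbb EC_t\le\int_0^\infty\min\{1,4\|\sigma\|^2/v^2\}\,dv=4\|\sigma\|.$$

*The second bound.* Now let $Y=\sum_\ell\beta_\ell$. Since $\beta_\ell\le\theta$, Lemma 5 gives $\operatorname{Var}Y\le2\theta B$. The common choice $q_\ell=(Y-B)_+/\max\{Y,B\}$ is feasible. Thus

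$$\mathbb EC_t\le\frac{\mathbb E(Y-\mathbb EY)_+}{B}\le\frac{\sqrt{2\theta B}}{2B}\le\sqrt{\theta/B}.\qquad\square$$

### A.7 Proof of Lemma 7

An agent's *transcript* is his sequence of triples $(a,x,y)$, with possible outcomes only. Let $H$ range over joint transcripts of $J$ of length less than $T$. Let $(\mathbf a,\mathbf x)$ range over instructions for $J$ with at most $B$ inspections, all of unsuspended agents.

Introduce variables $\Pi(H,\mathbf a,\mathbf x)\ge0$ that sum to one at the empty transcript and satisfy

$$\sum_{\mathbf a',\mathbf x'}\Pi\big((H,\mathbf a,\mathbf x,\mathbf y),\mathbf a',\mathbf x'\big)=\Pi(H,\mathbf a,\mathbf x)\prod_{\ell\in J}f(y_\ell\mid a_\ell,x_\ell).$$

Their solutions are exactly the probabilities generated by randomized rules for choosing $(\mathbf a,\mathbf x)$.

For each agent, the probabilities $P(h)$ and $P(h,a)$ of his own transcript and instruction are linear in $\Pi$. Give him further nonnegative variables $Z(h)$ and $Q(h,a,x,y)$. Impose

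$$f(y\mid a,x)\,Q(h,a,x,y)\ge Z\big((h,a,x,y)\big).$$

Also impose (6), with $h$ in place of $z$ and $Z(h)$ in place of $zP_t(z)$. Maximize the expected surplus minus the sum of the agents' variables $Z(\varnothing)$. This linear program has size $|\mathcal I|^{O(kT)}$.

A feasible point gives a joint plan whose states are the agents' transcripts, with $z(h)=Z(h)/P(h)$ and $w=Q/P(h,a)$. The displayed inequality gives (1), and (6) gives (2) and (3). Transcripts and instructions of probability zero are discarded, as in Lemma 2.

Conversely, take an IC contract and its plans from Lemma 1. Let $\Pi$ be the law that the contract induces on $J$. Let $Z(h)$ be the expectation of the balance times the indicator of transcript $h$. Let $Q(h,a,x,y)$ be the expectation of the weight times the indicator of transcript $h$ and instruction $a$. Averaging (1)–(3) shows that this point is feasible. Its objective is the total value of those plans. $\square$

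### A.8 Proof of Proposition 2

*Lower bound.* Employ $\min\{m,\lfloor B/(4(1-\delta))\rfloor\}$ agents. In each period, use dependent rounding to inspect each with probability $4(1-\delta)$. Pay $3\omega_t/4$ in period $t$, and dismiss without pay any agent who fails.

Skipping safety once saves $\omega_t/2$. With probability $2(1-\delta)$, it forfeits $3\omega_t/4+\delta^{t+1}/4\ge\delta^t/4$. The expected loss is thus at least $\omega_t/2$. By the one-shot deviation principle the contract is IC, and it earns $1/4$ per employed agent.

*Upper bound.* Fix an IC contract and an agent. Let $\tau$ be the time of his first inspection, possibly infinite. Let $A$ and $A'$ be the expected total weights of the periods in which he works with $t\le\tau$ and $t>\tau$, respectively. Let $W$ be his expected payments from $\tau$ onward, minus his expected costs after $\tau$.

The agent can skip safety through period $\tau$, quit if he fails, and obey otherwise. This saves $A/2$ and loses at most $W/2$. Hence $W\ge A$, and his expected payments are at least $A+A'/2$.

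The principal therefore earns at most $A'/2\le\mathbb E[\delta^\tau]/2$ from him. At most $B$ agents share each finite value of $\tau$, so

$$\sum_\ell\delta^{\tau_\ell}\le\min\{m,B/(1-\delta)\}.$$

Summing over agents gives the bound. $\square$
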